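\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ii}{\textup{i}}
\newcommand{\re}{\textup{Re\,}}
\newcommand{\im}{\textup{Im\,}}
\newcommand{\Int}{\textup{Int}}
\newcommand{\Ext}{\textup{Ext}}
\newcommand{\Rat}{\textup{Rat}}
\newcommand{\ve}{\varepsilon}

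\begin{document}

\title[Prescribed configurations of Herman rings]{On the degrees and formulas of meromorphic functions with prescribed configurations of Herman rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the configurations of Herman rings which occur for rational maps of any given degree. The criterion is algebraic, does not involve the rotation numbers, and can be decided by an algorithm. For every configuration we also write down explicit families of rational maps and of transcendental meromorphic functions which realize it. This solves a problem posed by Yang.

For concentric rings we express the least degree, and the least number of poles in the transcendental case, in terms of the Markov matrix of the permutation of the rings. Both minima are attained by explicit products. In the worst case the degree needed for a cycle of $n$ rings grows quadratically with $n$.
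\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a meromorphic function, which here means either a rational map of degree at least two or a transcendental meromorphic function on $\C$. A Fatou component of period $p$ is a \textit{Herman ring} if $f^{\circ p}$ is conformally conjugate there to an irrational rotation of a round annulus. Each ring separates the Julia set. Hence a cycle of rings, unlike a cycle of Siegel disks, can be placed in the sphere in many different ways.

The first rings were found by Herman \cite{Her79}. Shishikura proved that a rational map of degree $d$ has at most $d-2$ cycles of them. By quasiconformal surgery he built non-nested cycles of all periods in degree $3$ and a nested cycle of period two in degree $4$ \cite{Shi87}. He then encoded the position of the rings by a piecewise linear map on a tree, which gives information on the degree, and showed how to rebuild a rational map from such a tree and suitable local models (\cite{Shi89}, \cite{Shi02}). Wang gave a Thurston-type decomposition of maps with Herman rings \cite{Wan14}. For transcendental examples see \cite{Zhe00}, \cite{DF04} and \cite{FP12}, and for recent developments see \cite{CGN25} and \cite{FSY26}.

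Surgery does not produce formulas. Answering a question of Shishikura, Yang found explicit families containing non-nested cycles of any period and nested cycles of period two \cite{Yan22}. He posed the same problem for the other configurations, and singled out three nested rings as an unsolved case.

\begin{defi}
Let $\Int(\gamma)$ and $\Ext(\gamma)$ be the open disks on the left and on the right of an oriented Jordan curve $\gamma\subset\EC$. A \textit{configuration} $\MC$ consists of disjoint oriented Jordan curves $\{\gamma_e:e\in E\}$, where $1\leq n=\# E<\infty$, and a permutation $\sigma$ of $E$. For $e\neq e'$ put $\xi(e,e')=0$ if $\gamma_{e'}\subset\Int(\gamma_e)$, and $\xi(e,e')=\infty$ otherwise. Two configurations with the same $\sigma$ and $\xi$ are identified.

We say that $f$ \textit{realizes} $\MC$ if the curves can be taken to be invariant curves in pairwise distinct Herman rings $A_e$, so that each $f:\gamma_e\to\gamma_{\sigma(e)}$ preserves the orientation. (We allow $f$ to have further rings.) For transcendental $f$ we also prescribe the side of each curve which contains $\infty$. Each cycle $c$ of $\sigma$ then has a rotation number $\theta_c\in\R/\Z$. The least degree of a rational map realizing $\MC$ is denoted by $d(\MC)$.
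\end{defi}

The works above lead to the following:

\begin{ques}
Which configurations are realized by rational maps of a given degree? What are the formulas of such maps?
\end{ques}

Our first result answers the first part for all configurations and all degrees.

\begin{thmx}\label{thm:A}
Let $\MC$ be a configuration with $m$ cycles and let $d\geq 2$.
\begin{enumerate}
\item There is an algorithm which decides whether $\MC$ is realized by a rational map of degree $d$. In particular, $d(\MC)$ is computable.
\item Suppose that $\MC$ is realized in degree $d$, with arbitrary rotation numbers. Then there is a non-zero polynomial $P\in\Z[\mu_1,\cdots,\mu_m]$ such that $\MC$ is realized in degree $d$ with any Brjuno rotation numbers satisfying $P(e^{2\pi\ii\theta_1},\cdots,e^{2\pi\ii\theta_m})\neq 0$.
\end{enumerate}
\end{thmx}

For a single cycle, (b) excludes only finitely many Brjuno numbers, and by the Gelfond--Schneider theorem the golden mean is not among them. The criterion behind Theorem \ref{thm:A} is Theorem \ref{thm:criterion}. It says that $\MC$ is realized if and only if an explicit torus lies in an explicit projective variety defined over $\Q$. The main point of the proof is that rings of large modulus are detected by algebraic degenerations, and that the rotation numbers of different cycles can be moved independently.

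\medskip
For concentric rings the answer is much more concrete. Suppose that $\gamma_1,\cdots,\gamma_n$ are circles centered at $0$ with increasing radii. Put $o_i=1$ if $\gamma_i$ runs anticlockwise and $o_i=-1$ otherwise, and let
\[
s_i=o_i\,o_{\sigma(i)},\qquad \ve_i=\operatorname{sign}\big(\sigma(i+1)-\sigma(i)\big),\qquad \tau=\frac12\sum_{i=1}^{n-1}\ve_i(s_i+s_{i+1}).
\]
Let $T$ be the \textit{Markov matrix} of $\sigma$: for $1\leq i,j\leq n-1$ we have $T_{ij}=1$ if $[j,j+1]$ lies between $\sigma(i)$ and $\sigma(i+1)$, and $T_{ij}=0$ otherwise. A vector $k=(k_1,\cdots,k_{n-1})$ of positive integers is called \textit{expanding} if $D_k^{-1}T$ has spectral radius less than $1$, where $D_k=\operatorname{diag}(k_i)$. Define
\[
\kappa(\sigma)=\min\{k_1+\cdots+k_{n-1}: k \text{ is expanding}\},
\]
with $\kappa(\sigma)=0$ if $n=1$. Put $\chi_0=1$ if $\sigma(1)=1$, or if $\sigma$ exchanges $1$ and $n$ with $s_1=-1$. Put $\chi_\infty=1$ if $\sigma(n)=n$. In all other cases these two numbers are $0$.

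We call the rotation numbers $(\theta_c)$ \textit{separated} if they are irrational and $\theta_c\neq\pm\theta_{c'}$ in $\R/\Z$ whenever $c\neq c'$. For a single cycle this is no restriction.

\begin{thmx}\label{thm:B}
Every concentric configuration satisfies
\begin{equation}\label{equ:degree}
d(\MC)=1+\chi_0+\chi_\infty+\kappa(\sigma)-\tau.
\end{equation}
Let $k$ be an expanding vector with sum $\kappa(\sigma)$. For any separated Brjuno numbers $(\theta_c)$ and all small $t>0$, there exist $u$ and $x_1=1,x_2,\cdots,x_n$ in $\C^*=\C\setminus\{0\}$ such that
\begin{equation}\label{equ:f-rat}
f(z)=u z^{s_1}\Big(\frac{z}{z+t}\Big)^{s_1\chi_0}\Big(1+\frac{tz}{x_n}\Big)^{\chi_\infty}\,\Pi(z)
\end{equation}
has degree $d(\MC)$ and realizes $\MC$ with rotation numbers $(\theta_c)$, where
\[
\Pi(z)=\prod_{i=1}^{n-1}\Big(1+\frac{tz}{x_i}\Big)^{\ve_ik_i-s_i}\Big(1+\frac{z}{tx_{i+1}}\Big)^{s_{i+1}-\ve_ik_i}.
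\]
\end{thmx}

For instance, for every Brjuno number $\theta$ and all small $r>0$ there exists $u\in\C^*$ such that the quintic
\begin{equation}\label{equ:quintic}
f(z)=uz\Big(\frac{1+rz}{z+r}\Big)^4
\end{equation}
has a cycle of three nested, coherently oriented Herman rings with rotation number $\theta$. No map of smaller degree has such a cycle (see \S\ref{sub:three}). This settles the case singled out in \cite{Yan22}; that examples exist in degree $5$ was shown in \cite{Shi02}.

The same method gives the sharp result for transcendental functions.

\begin{thmx}\label{thm:C}
Let $\MC$ be concentric, and put $\chi=1$ if $\sigma(1)=1$ and $\chi=0$ otherwise. The least number of poles, counted with multiplicity, of a transcendental meromorphic function realizing $\MC$ is
\begin{equation}\label{equ:poles}
\frac{1-s_n}{2}+\chi+\kappa(\sigma)-\tau.
\end{equation}
For any separated Brjuno numbers and all small $t>0$, it is attained by a function of the form
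\begin{equation}\label{equ:f-mero}
f(z)=u z^{s_1}\Big(\frac{z}{z+t}\Big)^{\chi}\,\Pi(z)\,e^{tz/x_n}.
\end{equation}
\end{thmx}

Finally, there is one formula which covers all configurations, and its degree has the right order of magnitude.

\begin{thmx}\label{thm:D}
Every configuration of $n$ curves is realized, with any separated Brjuno rotation numbers, by a rational map of the form \eqref{equ:general} of degree at most $4n(n+3)$. It is also realized by a map of this form multiplied by an exponential. The largest value of $d(\MC)$ among concentric configurations of $n$ curves is $n^2/2+O(n)$, and the same holds among concentric cycles of period $n$.
\end{thmx}

As in \cite{Yan22}, what is explicit is the family. The parameters which give prescribed rotation numbers come from a fixed point argument, and we locate them only asymptotically as $t\to0$. For non-concentric configurations we have the criterion of Theorem \ref{thm:criterion}, but no formula like \eqref{equ:degree}.

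\medskip
We use several ideas from earlier work. Stretching the rings to obtain a piecewise linear map is due to Shishikura \cite{Shi89}; for concentric rings we read this map from Jensen's formula. The spectral condition is of the kind in Thurston's theorem \cite{DH93}. Products similar to $\Pi$ were used in \cite{QYY15} for Julia sets which are Cantor sets of circles. The degenerate maps in \S\ref{sub:criterion} are those of DeMarco \cite{DeM05}; see \cite{Kiw15} and \cite{Luo22} for their relation to trees. The sources of the analytic tools are given in \S\ref{sec:rotation}.

\section{Almost invariant annuli versus Herman rings}\label{sec:annuli}

In this section we show that Herman rings give long annuli on which the map is almost linear, and conversely.

\subsection{Stretching the rings}

The following deformation is well known (see \cite{Shi89} and \cite[\S6.1]{BF14}).

\begin{lem}\label{lem:stretch}
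Let $f$ realize $\MC$ with rotation numbers $(\theta_c)$. Then there are meromorphic functions $f_j$ quasiconformally conjugate to $f$, and conformal embeddings $\psi_{e,j}$ of $\{1/j<|\zeta|<j\}$ into the corresponding rings $A_{e,j}$, which send the unit circle to the oriented curve $\gamma_{e,j}$ and satisfy
\[
f_j\circ\psi_{e,j}(\zeta)=\psi_{\sigma(e),j}(\lambda_e\zeta),\qquad |\lambda_e|=1,\qquad \prod_{e\in c}\lambda_e=e^{2\pi\ii\theta_c}.
\]
Let $M_{e,j}$ be any M\"obius map with $M_{e,j}(1)=\psi_{e,j}(1)$, $M_{e,j}(0)\in\Int(\gamma_{e,j})\setminus A_{e,j}$ and $M_{e,j}(\infty)\in\Ext(\gamma_{e,j})\setminus A_{e,j}$. Then, locally uniformly in $\C^*$, we have $M_{e,j}^{-1}\circ\psi_{e,j}\to\operatorname{id}$ and
\begin{equation}\label{equ:limits}
M_{\sigma(e),j}^{-1}\circ f_j\circ M_{e,j}(\zeta)\to\lambda_e\zeta,\qquad M_{e,j}^{-1}\circ M_{e',j}\to\xi(e,e')\quad(e\neq e').
\end{equation}
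\end{lem}

\begin{proof}
Choose linearizing coordinates in which each $\gamma_e$ is the unit circle and each $f:A_e\to A_{\sigma(e)}$ is a rotation. The map $\zeta\mapsto\zeta|\zeta|^{K-1}$ commutes with rotations, so its Beltrami differential is $f$-invariant on the rings. Pull it back to the iterated preimages of the rings, extend it by zero, and integrate. Letting $K\to\infty$ gives $f_j$ and $\psi_{e,j}$.

The univalent maps $M_{e,j}^{-1}\circ\psi_{e,j}$ omit $0$ and $\infty$, fix $1$, and have winding number one on the unit circle. They form a normal family, and every limit is a univalent self-map of $\C^*$ with the same properties, hence the identity. This gives the first limit in \eqref{equ:limits}. It also shows that the two components of $\EC\setminus M_{e,j}^{-1}(A_{e,j})$ shrink to $0$ and $\infty$, which gives the second.
\end{proof}

\subsection{Creating the rings}

We need the local linearization theorem with a counter-term, in a form where the admissible perturbation is proportional to the Diophantine constant. Its proof is postponed to \S\ref{sub:KAM}.

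\begin{lem}\label{lem:KAM}
Let $\Omega\geq1$ be a non-decreasing function on the positive integers with $\sum_j 2^{-j}\log\Omega(2^j)<\infty$. There exist $\eta,C>0$, depending only on $\Omega$, with the following property. Suppose that $\theta\in\R$, $0<\alpha\leq1$ and
\begin{equation}\label{equ:dioph}
|e^{2\pi\ii q\theta}-1|\geq\alpha/\Omega(q)\quad\text{for all integers } q\geq1.
\end{equation}
Let $U$ be $1$-periodic and holomorphic in $\{|\im w|<2\}$, with $|U|_\infty\leq\eta\alpha$. Then there are a number $\ell(U)$, depending continuously on $U$, and a univalent map $h=\operatorname{id}+v$ on $\{|\im w|<\frac12\}$, with $v$ periodic, such that
\[
h(w+\theta)=h(w)+\theta+U(h(w))+\ell(U),
\]
\[
|v|\leq\min\Big\{\frac18,\frac{C|U|_\infty}{\alpha}\Big\},\qquad \Big|\ell(U)+\int_0^1U\Big|\leq \frac{C|U|_\infty^2}{\alpha}.
\]
\end{lem}

Recall that $\theta$ is a \textit{Brjuno number} precisely when \eqref{equ:dioph} holds with $\alpha=1$ for some such $\Omega$ \cite{Brj71}.

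We say that $f$ \textit{rotates} the curves of $\MC$ with rotation numbers $(\theta_c)$ if each $f:\gamma_e\to\gamma_{\sigma(e)}$ is an orientation-preserving homeomorphism and, for $e\in c$, the map $f^{\circ\#c}$ near $\gamma_e$ is conformally conjugate to $\zeta\mapsto e^{2\pi\ii\theta_c}\zeta$ near the unit circle. A cycle $c$ is called \textit{filled} if the disks $\Int(\gamma_e)$, $e\in c$, contain no curve of $\MC$ and are permuted conformally by $f$, or if the same holds for the disks $\Ext(\gamma_e)$.

\begin{lem}\label{lem:genuine}
Let $f$ be a non-constant rational map or a transcendental meromorphic function which rotates the curves of $\MC$ with separated rotation numbers. If no cycle is filled, then $f$ realizes $\MC$.
\end{lem}

\begin{proof}
If $f$ were M\"obius, it would be an irrational rotation. Then $\sigma$ would be the identity, separation would give $n=1$, and the only cycle would be filled. So $f$ is not M\"obius.

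Let $e\in c$. The curve $\gamma_e$ lies in a periodic Fatou component $V$, which is a Siegel disk or a Herman ring by the classification theorem (see \cite{Ber93}). Let $p$ be its period. As $\gamma_e$ is the closure of an orbit of $f^{\circ\#c}$, it is one of the invariant circles of $V$, and so $f^{\circ p}(\gamma_e)=\gamma_e$. Hence $p=\#c$ and $V$ has rotation number $\pm\theta_c$.

If $\gamma_{e'}\subset V$, then $e'\in c$ by separation, say $e'=\sigma^{j}(e)$. Then $p$ divides $j$ and $e'=e$. Thus the curves lie in distinct components. If $V$ were a Siegel disk, then $c$ would be filled.
\end{proof}

\begin{prop}\label{prop:create}
Let $\MC$ have $m$ cycles and let $(\theta_c)$ be Brjuno numbers. Let $\lambda_e(y)$ be continuous functions of $y=(y_c)$ near $0\in\C^m$ such that
\[
|\lambda_e(0)|=1\quad\text{and}\quad\prod_{e\in c}\lambda_e(y)=e^{2\pi\ii(\theta_c+y_c)}.
\]
For small $t>0$ let $f=f_{t,y}$ be meromorphic and $M_e=M_{e,t,y}$ be M\"obius maps. Suppose that $g_e=M_{\sigma(e)}^{-1}\circ f\circ M_e$ depends continuously on $y$, and that as $t\to0$,
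\[
g_e(\zeta)\to\lambda_e(y)\zeta\quad\text{and}\quad M_e^{-1}\circ M_{e'}\to\xi(e,e')\quad(e\neq e'),
\]
locally uniformly in $\C^*$ and uniformly in $y$. Then for all small $t$ there is $y(t)$, tending to $0$, such that $f_{t,y(t)}$ rotates the curves of $\MC$ with rotation numbers $(\theta_c)$. The curves $M_e^{-1}(\gamma_e)$ tend to the unit circle.
\end{prop}

\begin{proof}
For each $c$, compose the maps $g_e$ once around $c$ and put $\zeta=e^{2\pi\ii w}$. On $\{|\im w|<2\}$ the result has the form $w+\theta_c+U_{c,y}(w)$, where $U_{c,y}$ is periodic and tends uniformly to $y_c$ as $t\to0$.

Fix a small $\delta>0$ and let $|y|=\max|y_c|\leq\delta$. By Lemma \ref{lem:KAM} with $\alpha=1$,
\[
\ell(U_{c,y})=-y_c+O(\delta^2)+o(1)\quad\text{as } t\to0.
\]
So for small $t$ the continuous map $y\mapsto\big(y_c+\ell(U_{c,y})\big)_c$ sends the polydisk $\{|y|\leq\delta\}$ into itself. By Brouwer's theorem it has a fixed point. There all the counter-terms vanish, and each return map is conjugate to the rotation by $\theta_c$ near a curve which is $O(\delta)$-close to the unit circle. These curves and their images are the $M_e^{-1}(\gamma_e)$. The second hypothesis shows that the $\gamma_e$ are disjoint and placed according to $\xi$. Since $\delta$ is arbitrary, the proposition follows.
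\end{proof}

\section{Concentric Herman rings}\label{sec:concentric}

In this section $\MC$ is concentric. For $1\leq i\leq n-1$ let $G_i$ be the open annulus between $\gamma_i$ and $\gamma_{i+1}$. Let $G_0$ and $G_n$ be the inner and the outer disk. For a vector $k$ of positive integers we write
\begin{equation}\label{equ:nu}
\nu_i=k_i-\ve_i\,\frac{s_i+s_{i+1}}{2}=\frac{|\ve_ik_i-s_i|+|s_{i+1}-\ve_ik_i|}{2},
\end{equation}
so that $\sum\nu_i=\sum k_i-\tau$. Note that for any numbers $X_1,\cdots,X_n$ with differences $\Delta_i=X_{i+1}-X_i$,
\begin{equation}\label{equ:Markov}
X_{\sigma(i+1)}-X_{\sigma(i)}=\ve_i(T\Delta)_i.
\end{equation}

\subsection{Counting the poles}

Let $f$ realize $\MC$. We may assume that $0\in G_0\setminus A_1$ and $\infty\in G_n\setminus A_n$, where $\infty$ is the essential singularity if $f$ is transcendental. Then $f$ has no zeros or poles in the rings. Its winding number along $\gamma_i$, traversed anticlockwise, is $s_i$. Hence the number of zeros minus the number of poles is $s_1$ in $G_0$, and $s_{i+1}-s_i$ in $G_i$ for $1\leq i\leq n-1$.

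\begin{lem}\label{lem:lower}
There is an expanding vector $k$ such that $G_i$ contains at least $\nu_i+\frac12(s_i-s_{i+1})$ poles of $f$ for $1\leq i\leq n-1$.
\end{lem}

\begin{proof}
We may assume $n\geq2$. It suffices to find an expanding $k$ such that $G_i$ contains at least $2\nu_i$ zeros and poles in total. Apply Lemma \ref{lem:stretch} with conjugacies fixing $0$ and $\infty$. They preserve the numbers of zeros and poles in each $G_i$. We take $M_{i,j}(\zeta)=x_i\zeta^{o_i}$ with $x_i=\psi_{i,j}(1)$, and we omit the index $j$ from
\[
X_i=\log|x_i|,\qquad \Delta_i=X_{i+1}-X_i,\qquad J(x)=\frac1{2\pi}\int_0^{2\pi}\log|f_j(e^{x+\ii\phi})|\,d\phi.
\]
By Jensen's formula, $J$ is continuous and piecewise linear with integer slopes. The slope jumps at $x$ by the number of zeros minus the number of poles on $\{|z|=e^x\}$. By Lemma \ref{lem:stretch}, as $j\to\infty$ we have $\Delta_i\to+\infty$, $J(X_i)=X_{\sigma(i)}+o(1)$, and $J'=s_i$ on $[X_i-1,X_i+1]$. By \eqref{equ:Markov},
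\[
(T\Delta)_i=\int_{X_i}^{X_{i+1}}\ve_iJ'(x)\,dx+o(1).
\]
Let $k_i'$ be the maximum of $\ve_iJ'$ on $[X_i,X_{i+1}]$. It is a positive integer for large $j$. It is also bounded in terms of the number of zeros and poles in $G_i$. Passing to a subsequence, we may assume that it does not depend on $j$. There are three cases:
\begin{itemize}
\item[(i)] $k_i'>\min\{\ve_is_i,\ve_is_{i+1}\}$. Put $k_i=k_i'$. The slope goes from $s_i$ to $\ve_ik_i$ and then to $s_{i+1}$, so $G_i$ contains at least $2\nu_i$ zeros and poles.
\item[(ii)] $k_i'=\ve_is_i=\ve_is_{i+1}=1$, and $G_i$ contains a zero or a pole. Then it contains one of each. Put $k_i=2$, so that $\nu_i=1$.
\item[(iii)] $k_i'=\ve_is_i=\ve_is_{i+1}=1$, and $G_i$ contains no zero and no pole. Put $k_i=1$, so that $\nu_i=0$.
\end{itemize}
In the cases (i) and (ii) we have $\ve_iJ'\leq k_i-1$ on a subinterval of length one. Therefore
\begin{equation}\label{equ:gain}
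(T\Delta)_i\leq k_i\Delta_i-1+o(1)\ \text{ in (i), (ii)},\qquad (T\Delta)_i\leq k_i\Delta_i+o(1)\ \text{ in (iii)}.
\end{equation}

Suppose that $D_k^{-1}T$ has spectral radius $\rho\geq1$. By the Perron--Frobenius theorem there is a non-zero row vector $\omega\geq0$ with $\omega D_k^{-1}T=\rho\,\omega$. Then
\[
\sum_i\frac{\omega_i}{k_i}\big((T\Delta)_i-k_i\Delta_i\big)=(\rho-1)\sum_i\omega_i\Delta_i\geq0.
\]
Letting $j\to\infty$ in \eqref{equ:gain}, we see that every index in $I=\{i:\omega_i>0\}$ is of type (iii). Moreover, if $i\in I$ and $T_{ii'}=1$, then $i'\in I$.

For $i\in I$, the open set $f(G_i)$ omits $0$ and $\infty$, and its boundary lies in $\gamma_{\sigma(i)}\cup\gamma_{\sigma(i+1)}$. Hence it lies between these two curves. Thus $\bigcup_{i\in I}\overline{G}_i$ is forward invariant. By Montel's theorem, $G_i$ lies in the Fatou set for $i\in I$. This contradicts $A_i\neq A_{i+1}$. So $k$ is expanding.
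\end{proof}

\subsection{Formulas: the rational case}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We begin with the lower bound. Let $f$ be a rational map realizing $\MC$, normalized as above. The disk $G_0$ contains at least $\frac12(1-s_1)$ poles, and $G_n$ contains at least $\frac12(1+s_n)$. Adding the numbers in Lemma \ref{lem:lower} gives $\deg f\geq1+\kappa(\sigma)-\tau$. We get one more pole in each of the following cases, because $G_0$ and $G_n$ meet the Julia set:
\begin{itemize}
\item If $\sigma(1)=1$, then $s_1=1$. The disk $G_0$ contains a pole, since otherwise $f(G_0)\subset G_0$.
\item If $\sigma(n)=n$, then $s_n=1$. In the same way $G_n$ contains a zero, hence at least two poles.
\item If $\sigma$ exchanges $1$ and $n$ with $s_1=-1$, then $s_n=-1$. Either $G_0$ contains a zero, hence at least two poles, or $G_n$ contains a pole. Otherwise $f$ would exchange $G_0$ and $G_n$.
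\end{itemize}
So $\deg f$ is at least the right-hand side of \eqref{equ:degree}.

\medskip
We turn to the construction. Since $k$ is expanding, $D_k-T$ is invertible and its inverse has non-negative entries. Let $\mathbf 1=(1,\cdots,1)$. Every row of $T$ is non-zero, so $((D_k-T)\mathbf 1)_i\leq k_i-1\leq\nu_i$. Hence
\begin{equation}\label{equ:length}
(D_k-T)^{-1}\nu\geq\mathbf 1.
\end{equation}
Choose one index $i_c$ in each cycle $c$. Put $w_{i_c}=2\pi\ii\,o_{\sigma(i_c)}(\theta_c+y_c)$, and $w_i=0$ for the other indices. With $L=\log(1/t)$, let $\Delta\in\C^{n-1}$ be the solution of
\begin{equation}\label{equ:system}
\big((D_k-T)\Delta\big)_i=2\nu_iL+\ve_i(w_{i+1}-w_i),\qquad 1\leq i\leq n-1.
\end{equation}
Define $X_1=0$, $X_{i+1}=X_i+\Delta_i$, $x_i=e^{X_i}$ and $u=x_{\sigma(1)}e^{w_1}$. Let $f=f_{t,y}$ be given by \eqref{equ:f-rat}. By \eqref{equ:length}, $\re\Delta_i\geq2L-O(1)$, that is, $x_i/x_{i+1}=O(t^2)$.

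Let $z=x_j\zeta$, with $\zeta$ in a compact subset of $\C^*$. The two factors of \eqref{equ:f-rat} involving $\chi_0$ and $\chi_\infty$, and the factors of $\Pi$ with $i\geq j$, are $1+O(t)$. In the factors with $i<j$, the term $1$ can be dropped with a relative error $O(t)$. Hence
\[
f(x_j\zeta)=e^{Y_j}\zeta^{s_j}\big(1+O(t)\big),
\]
where $Y_1=X_{\sigma(1)}+w_1$ and\begin{align*}
Y_{i+1}-Y_i&=s_i\Delta_i+(\ve_ik_i-s_i)(\Delta_i-L)+(s_{i+1}-\ve_ik_i)L\\
&=\ve_i(k_i\Delta_i-2\nu_iL)=\ve_i(T\Delta)_i+w_{i+1}-w_i.
\end{align*}
By \eqref{equ:Markov}, $Y_j=X_{\sigma(j)}+w_j$ for all $j$. So Proposition \ref{prop:create} applies with $M_j(\zeta)=x_j\zeta^{o_j}$ and $\lambda_j=\exp(o_{\sigma(j)}w_j)$. It gives $y$ such that $f$ rotates the curves of $\MC$ with rotation numbers $(\theta_c)$.

A filled cycle could only come from one of the conformal cycles $G_0\to G_0$, $G_n\to G_n$ or $G_0\leftrightarrow G_n$. Then $\chi_0=1$ or $\chi_\infty=1$ accordingly, and $f$ has local degree two at $0$ or at $\infty$, which is impossible. By Lemma \ref{lem:genuine}, $f$ realizes $\MC$.

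By \eqref{equ:nu}, the factors of $\Pi$ contribute at most $2\sum\nu_i$ zeros and poles in $\C^*$. The points $0$ and $-t$ contribute $1+2\chi_0$, and the points $-x_n/t$ and $\infty$ contribute $1+2\chi_\infty$. Thus $\deg f\leq1+\chi_0+\chi_\infty+\sum\nu_i$. This matches the lower bound.
\end{proof}

\subsection{Formulas: the transcendental case}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Lemma \ref{lem:lower} holds for transcendental $f$. As above, $G_0$ contains at least $\frac12(1-s_1)+\chi$ poles. Adding these numbers gives the lower bound \eqref{equ:poles}.

Now define $x_i$ and $u$ by \eqref{equ:system}, and $f$ by \eqref{equ:f-mero}. The factor $e^{tz/x_n}$ is $1+O(t)$ at the points $x_j\zeta$, so the previous computation is unchanged. The disk $G_n$ contains the essential singularity, so a filled cycle could only come from $G_0\to G_0$. In that case $\chi=1$ and $0$ is a double zero. Hence $f$ realizes $\MC$ for a suitable $y$. The $i$-th factor of $\Pi$ has at most $\nu_i+\frac12(s_i-s_{i+1})$ poles in $\C$. So the number of poles of $f$ is at most \eqref{equ:poles}.
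\end{proof}

\section{Arbitrary configurations}\label{sec:general}

\subsection{Formulas: the general case}

Let $\MC$ be a configuration in $\C$, with $E=\{1,\cdots,n\}$. Define $o_e$ and $s_e=o_eo_{\sigma(e)}$ as before. Let $h(e)-1$ be the number of curves which surround $\gamma_e$, and put $H=\max h(e)$ and $N=2H+2$. If $h(e)\geq2$, let $e^+$ be the index of the innermost curve surrounding $\gamma_e$. For $t>0$ define
\[
p_e=e\,t\ \text{ if }h(e)=1,\qquad p_e=p_{e^+}+e\,t^{2h(e)-1}\ \text{ otherwise},\qquad \zeta_e=\frac{z-p_e}{t^{2h(e)}},
\]
and
\begin{equation}\label{equ:general}
R(z)=\sum_{e\in E}\frac{p_{\sigma(e)}+u_e\,t^{2h(\sigma(e))}\,\zeta_e^{s_e}}{1+t^N(\zeta_e^{2N}+\zeta_e^{-2N})},\qquad u_e\in\C^*.
\end{equation}
Each summand has degree at most $4N$, so $\deg R\leq 8n(H+1)$.

\begin{prop}\label{prop:general}
Let $(\theta_c)$ be separated Brjuno numbers. For all small $t>0$ there are parameters $(u_e)$ such that $R$ realizes $\MC$ with these rotation numbers. The same holds for $R(z)e^{t^Nz}$.
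\end{prop}

\begin{proof}
Suppose that $\frac12t^{1/2}\leq|\zeta_e|\leq2t^{-1/2}$, and let $e'\neq e$. By the definition of the centers, $\zeta_{e'}=O(t)$ if $\gamma_{e'}$ surrounds $\gamma_e$, and $1/\zeta_{e'}=O(t)$ otherwise. Put $X=\max\{|\zeta_{e'}|,|\zeta_{e'}|^{-1}\}$. For bounded parameters, the summand of index $e'$ is $O(t^{-N}X^{1-2N})=O(t^{N-1})$. Hence, for $\zeta_e$ in a compact subset of $\C^*$,
\[
R(z)=p_{\sigma(e)}+u_e\,t^{2h(\sigma(e))}\zeta_e^{s_e}+O(t^{2H+1}).
\]
The same holds for $R(z)e^{t^Nz}$. So Proposition \ref{prop:create} applies with $M_e(\zeta)=p_e+t^{2h(e)}\zeta^{o_e}$ and $u_e=\lambda_e(y)^{o_{\sigma(e)}}$.

The denominator of index $e$ has $2N$ zeros with $|\zeta_e|\sim t^{1/2}$ and $2N$ zeros with $|\zeta_e|\sim t^{-1/2}$. The other summands are finite there, and the numerator cancels at most one of them. So each side of each curve contains at least two poles, and no cycle is filled. We conclude by Lemma \ref{lem:genuine}.
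\end{proof}

In the rational case we are free to choose the region containing $\infty$. The tree dual to the curves has $n$ edges, so a central vertex gives $H\leq(n+1)/2$ and $\deg R\leq4n(n+3)$. This proves the first two statements of Theorem \ref{thm:D}. The last one is proved in \S\ref{sub:largest}.

\subsection{An algebraic criterion}\label{sub:criterion}

We regard the space $\Rat_d$ of rational maps of degree $d$ as a Zariski open subset of the projective space $\BP^{2d+1}$ of pairs $[P:Q]$ of polynomials of degree at most $d$. In particular, $\Rat_1\subset\BP^3$ is the M\"obius group. For $d\geq2$ consider the morphism
\[
\Phi:\Rat_d\times(\Rat_1)^E\to\mathbb{X}=(\BP^{2d+1})^{n}\times(\BP^3)^{n(n-1)},
\]
\[
\Phi\big(f,(M_e)\big)=\Big(\big(M_{\sigma(e)}^{-1}\circ f\circ M_e\big)_{e},\ \big(M_e^{-1}\circ M_{e'}\big)_{e\neq e'}\Big).
\]
Let $Z$ be the closure of its image. By Chevalley's theorem the image is constructible, so its Euclidean and Zariski closures agree. Thus $Z$ is an irreducible projective variety defined over $\Q$, and the image contains a dense Zariski open subset $Z^\circ$ of $Z$, also defined over $\Q$.

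A vector $\ba=(a_e)\in\{0,\cdots,d-1\}^E$ is called \textit{admissible} if on no cycle of $\sigma$ it is identically $0$ or identically $d-1$. For $\lambda\in(\C^*)^E$ define
\[
b_\ba(\lambda)=\Big(\big([\lambda_ez^{a_e+1}:z^{a_e}]\big)_e,\ (K_{e,e'})_{e\neq e'}\Big)\in\mathbb{X},
\]
where $K_{e,e'}\in\BP^3$ is the matrix of rank one with image $\xi(e,e')$ and kernel $\xi(e',e)$.

\begin{thm}\label{thm:criterion}
The configuration $\MC$ is realized by a rational map of degree $d$ if and only if there is an admissible $\ba$ such that $b_\ba(\lambda)\in Z$ for all $\lambda\in(\C^*)^E$. In this case the conclusion of Theorem \ref{thm:A}(b) holds.
\end{thm}

The necessity rests on the following result, whose proof is postponed to \S\ref{sub:move}.

\begin{prop}\label{prop:move}
If $\MC$ has $m$ cycles and is realized in degree $d$, then the vectors $(\theta_c)\in(\R/\Z)^m$ with which it is realized in degree $d$ contain a set of positive measure.
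\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:criterion} assuming Proposition \ref{prop:move}]
Replacing each $M_e(\zeta)$ by $M_e(v_e\zeta)$, where $v_e\in\C^*$, induces an automorphism of $\mathbb X$. It preserves $Z$ and sends $b_\ba(\lambda)$ to $b_\ba\big((\lambda_ev_e/v_{\sigma(e)})_e\big)$. So the condition $b_\ba(\lambda)\in Z$ depends only on the products $\mu_c=\prod_{e\in c}\lambda_e$. It defines a Zariski closed subset $S_\ba$ of $(\C^*)^m$.

\medskip
\textit{Necessity.} Let $f\in\Rat_d$ realize $\MC$ with rotation numbers $(\theta_c)$. We claim that $(e^{2\pi\ii\theta_c})_c\in S_\ba$ for some admissible $\ba$. With the notation of Lemma \ref{lem:stretch}, pass to a subsequence along which $\Phi(f_j,(M_{e,j}))$ converges in $Z$.

By \eqref{equ:limits}, $g_{e,j}=M_{\sigma(e),j}^{-1}\circ f_j\circ M_{e,j}$ tends to a point $[\lambda_ezQ:Q]$ with $\deg Q\leq d-1$. By Hurwitz's theorem, a zero of $Q$ in $\C^*$ would be a limit of poles of $g_{e,j}$, which \eqref{equ:limits} forbids. So $Q=z^{a_e}$ up to a constant. For large $j$, the map $g_{e,j}$ has $a_e$ poles inside the unit circle and $d-1-a_e$ zeros outside it. The limit of $M_{e,j}^{-1}\circ M_{e',j}$ has rank one and image $\xi(e,e')$. Its kernel is the image of the adjugate matrix, which is the limit of $M_{e',j}^{-1}\circ M_{e,j}$. Hence the limit point is $b_\ba(\lambda)$.

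If $a_e=0$, then $f_j$ omits the point $M_{\sigma(e),j}(\infty)$ on $\Int(\gamma_{e,j})$, and so it maps this disk into $\Int(\gamma_{\sigma(e),j})$. If this happened on a whole cycle, these disks would lie in the Fatou set, which is false. The case $a_e=d-1$ is symmetric. So $\ba$ is admissible and the claim holds.

A proper algebraic subset of $(\C^*)^m$ meets the torus $\{|\mu_c|=1\}$ in a null set, and there are only finitely many $\ba$. By the claim and Proposition \ref{prop:move}, $S_\ba=(\C^*)^m$ for some admissible $\ba$.

\medskip
\textit{Sufficiency.} Suppose that $B=b_\ba((\C^*)^E)\subset Z$. The set $B$ is isomorphic to $(\C^*)^E$ and disjoint from $Z^\circ$. Cutting $Z$ by general hypersurfaces through $B$, we get an irreducible subvariety $Y\subset Z$, defined over $\overline\Q$, which meets $Z^\circ$ and contains $B$ in codimension one. Let $\widetilde Y\to Y$ be the normalization, and let $\widetilde B\subset\widetilde Y$ be an irreducible divisor which dominates $B$. Outside a proper closed subset of $\widetilde B$, the following hold:
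\begin{itemize}
\item $\widetilde Y$ and $\widetilde B$ are smooth;
\item $\widetilde B\to B$ is a local isomorphism; and
\item the preimage of $Z\setminus Z^\circ$ coincides locally with $\widetilde B$.
\end{itemize}
Hence there is a non-empty Zariski open set $W\subset(\C^*)^E$, defined over $\overline\Q$, with the following property. For each $\lambda^0\in W$ there is a holomorphic map $\Psi(t,\lambda)\in Z$, defined near $(0,\lambda^0)$, such that
\begin{equation}\label{equ:Psi}
\Psi(0,\lambda)=b_\ba(\lambda)\quad\text{and}\quad\Psi(t,\lambda)\in Z^\circ\ \text{ for } t\neq0.
\end{equation}

The image of $W$ under $\lambda\mapsto(\mu_c)$ contains the set $\{P\neq0\}$ for some non-zero polynomial $P$. Multiplying by its Galois conjugates and an integer, we may assume that $P$ has integer coefficients. We may also assume that it is divisible by $(\mu_c-\mu_{c'})(\mu_c\mu_{c'}-1)$ for all $c\neq c'$.

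Let $(\theta_c)$ be Brjuno numbers with $P\big((e^{2\pi\ii\theta_c})_c\big)\neq0$. They are separated. The fiber over $(e^{2\pi\ii\theta_c})_c$ meets $W$, and the points with all $|\lambda_e|=1$ are Zariski dense in this fiber. So we can choose $\lambda^0\in W$ among these points. Let $\lambda(y)$ be obtained from $\lambda^0$ by multiplying one coordinate in each cycle $c$ by $e^{2\pi\ii y_c}$.

For $t\neq0$ write $\Psi(t,\lambda(y))=\Phi(f,(M_e))$ with $f\in\Rat_d$. By \eqref{equ:Psi}, the hypotheses of Proposition \ref{prop:create} hold. Thus for small $t$ and suitable $y$, the map $f$ rotates the curves of $\MC$ with rotation numbers $(\theta_c)$. The map $g_e$ has $a_e$ poles near $0$ and $d-1-a_e$ zeros near $\infty$. So $f(\Int(\gamma_e))\not\subset\Int(\gamma_{\sigma(e)})$ if $a_e>0$, and $f(\Ext(\gamma_e))\not\subset\Ext(\gamma_{\sigma(e)})$ if $a_e<d-1$. Since $\ba$ is admissible, no cycle is filled. By Lemma \ref{lem:genuine}, $f$ realizes $\MC$.
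\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (b) is contained in Theorem \ref{thm:criterion}. For (a), generators of the ideal of $Z$ can be computed from $\Phi$ by elimination over $\Q$ \cite[Chapter 3]{CLO15}. For each of the finitely many admissible $\ba$, one substitutes $b_\ba(\lambda)$ and checks whether the resulting polynomials in $\lambda$ vanish identically. By Theorem \ref{thm:D}, only the degrees $d\leq4n(n+3)$ have to be tried in order to find $d(\MC)$.
\end{proof}

\begin{rmk}
A point of $Z^\circ$ determines the map $M_e^{-1}\circ f\circ M_e$. So for $d=d(\MC)$, the variety $Y$ provides an algebraic family over $\overline\Q$, with $n+1$ parameters, in which $\MC$ is realized in the least possible degree.
\end{rmk}

\section{More examples of concentric rings}

We use the following standard fact: $k$ is expanding if and only if there is a vector $\Delta>0$ with $(T\Delta)_i<k_i\Delta_i$ for all $i$.

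\subsection{Three nested rings}\label{sub:three}

Let $\sigma$ be the cycle $1\mapsto2\mapsto3\mapsto1$. The other $3$-cycle is obtained from it by $z\mapsto1/z$. Here $T=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, and $k$ is expanding if and only if $k_1(k_2-1)>1$. Thus $\kappa(\sigma)=4$ and
\[
d(\MC)=5-\tfrac12(s_1-s_3).
\]
According to the orientations, the least degree is $4$, $5$ or $6$. It is $5$ when all three rings are oriented in the same way.

In that case the vector $k=(1,3)$ leads, after rescaling, to \eqref{equ:quintic}. To see this directly, put $\lambda=e^{2\pi\ii(\theta+y)/3}$, $u=\lambda r^{4/3}$ and
\[
M_1(\zeta)=r^4\zeta,\qquad M_2(\zeta)=\lambda r^{4/3}\zeta,\qquad M_3(\zeta)=\lambda^2r^{-4/3}\zeta.
\]
We have $f(z)\sim ur^{-4}z$ for $|z|\ll r$, and $f(z)\sim ur^4z$ for $|z|\gg1/r$. So as $r\to0$ the three maps $g_e$ tend to $\zeta$, $\zeta$ and $\lambda^3\zeta$. Proposition \ref{prop:create} and Lemma \ref{lem:genuine} give the three rings, for a parameter with $u^3\sim e^{2\pi\ii\theta}r^4$.

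By Theorem \ref{thm:C}, a transcendental function with such a cycle has at least four poles. This is attained by $uz\big(\frac{z+a}{z+b}\big)^4e^z$ for suitable $u$, $a$ and $b$.

\subsection{Cyclic shifts}

Let $n\geq3$, $\sigma(i)=i+1$ for $i<n$ and $\sigma(n)=1$, with all curves anticlockwise. Then $\tau=n-3$, and $k$ is expanding if and only if
\[
k_{n-1}>1+\sum_{j=1}^{n-2}\frac1{k_jk_{j+1}\cdots k_{n-2}}.
\]
We have to minimize $2+k_{n-1}+S$, where $S=\sum_{i\leq n-2}(k_i-1)$. Each product above is at most $2^S$, so $2^{k_{n-1}}>k_{n-1}>(n-2)2^{-S}$. Conversely, we may take $k_{n-1}=3$, the last $\min\{n-2,\lceil\log_2n\rceil\}$ of the other entries equal to $2$, and the rest equal to $1$. Therefore
\[
\log_2(n-2)+2<d(\MC)\leq\lceil\log_2n\rceil+5.
\]

\subsection{Cycles of the largest degree}\label{sub:largest}

\begin{proof}[End of the proof of Theorem \ref{thm:D}]
Since $|\tau|\leq n-1$, we have $d(\MC)=\kappa(\sigma)+O(n)$ for concentric $\MC$. Taking $\Delta=\mathbf 1$ shows that $k_i=|\sigma(i+1)-\sigma(i)|+1$ is expanding. Hence
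\[
\kappa(\sigma)\leq n+2\sum_{i=1}^n\Big|\sigma(i)-\frac{n+1}2\Big|\leq n+\frac{n^2}2.
\]
On the other hand, if $T\Delta<D_k\Delta$ with $\Delta>0$, then
\begin{equation}\label{equ:trace}
\sum_ik_i\geq\sum_{i,j}T_{ij}\frac{\Delta_j}{\Delta_i}\geq\sum_{i,j}T_{ij}T_{ji}\cdot\frac12\Big(\frac{\Delta_j}{\Delta_i}+\frac{\Delta_i}{\Delta_j}\Big)\geq\sum_{i,j}T_{ij}T_{ji}.
\end{equation}

Let $l=\lfloor n/2\rfloor$, and $r(i)=\min\{i,2l+1-i\}$ for $i\leq2l$. Define $\sigma_0(i)=l+r(i)$ for odd $i$ and $\sigma_0(i)=l+1-r(i)$ for even $i$. If $n$ is odd, put $\sigma_0(n)=n$. This is a permutation, because $i$ and $2l+1-i$ have opposite parities.

Now run through the odd $j<n$ and then through the even $j<n$. Whenever $j$ and $j+1$ lie in different cycles, post-compose with the transposition $(j,j+1)$, which merges these cycles. The result $\sigma$ is an $n$-cycle with $|\sigma(i)-\sigma_0(i)|\leq2$. Hence there is an absolute constant $C$ such that $T_{ij}=T_{ji}=1$ whenever $|i-l|+|j-l|\leq l-C$. By \eqref{equ:trace}, $\kappa(\sigma)\geq2l^2-O(l)=n^2/2-O(n)$.
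\end{proof}

\section{Changing the rotation numbers}\label{sec:rotation}

\subsection{Proof of Lemma \ref{lem:KAM}}\label{sub:KAM}

The result goes back to Arnold \cite{Arn61} for Diophantine numbers and to Risler \cite{Ris99} for Brjuno numbers. We include a proof because we need the dependence on $\alpha$. It is Newton's method with the slow truncation of R\"ussmann and P\"oschel \cite{Pos11}.

\begin{proof}
For $\varphi=\sum\varphi_qe^{2\pi\ii qw}$ put $\|\varphi\|_r=\sum|\varphi_q|e^{2\pi|q|r}$, and let $\Gamma_N\varphi$ be the partial sum over $|q|\leq N$. This is an algebra norm, and
\[
\|\varphi'\|_{r-1/N}\leq N\|\varphi\|_r,\qquad \|\varphi-\Gamma_N\varphi\|_{r-1/N}\leq e^{-2\pi}\|\varphi\|_r,
\]
\[
\|\varphi\circ(\operatorname{id}+v)\|_r\leq\|\varphi\|_{r+\|v\|_r}.
\]
Below, $C_0,C_1,\cdots$ are absolute constants. With $\delta=|U|_\infty/\alpha\leq\eta$, both $\|U\|_1$ and $\|U''\|_{3/2}$ are at most $C_0\alpha\delta$.

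Put $\Lambda(N)=N\Omega(N)$, and let $N_j$ be the largest integer with $\Lambda(N_j)^2\leq2^j\eta^{-1/2}$. At most $1+2\log_2\Lambda(2^{p+1})$ indices $j\geq0$ satisfy $N_j<2^{p+1}$, and $N_0\to\infty$ as $\eta\to0$. By the assumption on $\Omega$, we have $\sum1/N_j\leq\frac12$ if $\eta$ is small. Put $r_0=1$ and $r_{j+1}=r_j-1/N_j$.

Starting from $v_0=0$ and $\ell_0=0$, we construct $h_j=\operatorname{id}+v_j$ and $\ell_j$ such that the error $F_j=h_j+\theta+U\circ h_j+\ell_j-h_j(\cdot+\theta)$ satisfies
\begin{equation}\label{equ:induction}
\|F_j\|_{r_j}\leq C_0\alpha\delta\,4^{-j},\qquad \|v_j\|_{r_j}\leq\tfrac18,\qquad \|v_j'\|_{r_j}\leq\tfrac18.
\end{equation}
We drop the index $j$, write $\|\cdot\|$ for $\|\cdot\|_{r_j}$, and put $H=h'(\cdot+\theta)$. Choose the constant $\beta$ so that $G=(F+\beta)/H$ has mean zero. Then $|\beta|\leq2\|F\|$ and $\|G\|\leq4\|F\|$. By \eqref{equ:dioph}, the equation $g(\cdot+\theta)-g=\Gamma_NG$ has a solution of mean zero with $\|g\|\leq4\Omega(N)\|F\|/\alpha$. Put $h_{j+1}=h+h'g$ and $\ell_{j+1}=\ell+\beta$.

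In the norm $\|\cdot\|_{r_{j+1}}$, the increments of $v$ and $v'$ are at most
\[
5\Lambda(N)\|F\|/\alpha\leq5C_0\,2^{-j}\delta\,\eta^{-1/2}.
\]
Their sum over $j$ is at most $10C_0\delta\eta^{-1/2}$, which is less than $\frac18$ for small $\eta$. Since $F'=(1+U'\circ h)h'-H$, we have
\[
F_{j+1}=H\cdot(G-\Gamma_NG)+F'g+\big(U\circ(h+h'g)-U\circ h-(U'\circ h)h'g\big).
\]
Estimating the three terms in turn,
\[
\|F_{j+1}\|_{r_{j+1}}\leq\Big(\frac1{100}+C_1\frac{\Lambda(N)^2\|F\|}{\alpha}\Big)\|F\|\leq\Big(\frac1{100}+C_0C_1\eta^{1/2}\Big)\|F\|.
\]
For small $\eta$ this is at most $\|F\|/4$, which proves \eqref{equ:induction} for $j+1$.

The sequences $v_j$ and $\ell_j$ depend continuously on $U$ and converge uniformly. Their limits solve the equation on $\{|\im w|<\frac12\}$. We have $|v|\leq\min\{\frac18,C\delta\}$, and $h$ is univalent because $|v'|\leq\frac18$. Finally, integrating the equation over $[0,1]$ gives $\ell=-\int_0^1U(w+v(w))\,dw$. So $|\ell+\int_0^1U|\leq C\alpha\delta^2$ by Cauchy's estimate.
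\end{proof}

\subsection{Proof of Proposition \ref{prop:move}}\label{sub:move}

Let $f\in\Rat_d$ realize $\MC$ with irrational rotation numbers $(\theta_c)$. No arithmetic condition is assumed. By Lemma \ref{lem:stretch}, we may assume that each $A_e$ has a coordinate $w_e\in\C/\Z$ whose range contains $\{|\im w|<3\}$, such that $\gamma_e=\{\im w_e=0\}$ and $f$ acts by real translations.

The tangent vectors to $\Rat_d$ at $f$ are the holomorphic sections $\dot f$ of $f^*T\EC$. The quotient $\dot f/f'$ is a vector field, holomorphic in the rings. For a vector field $\mathcal{V}$ defined near the curves, put
\[
\ML_c(\mathcal{V})=\sum_{e\in c}\oint_{\gamma_e}\mathcal{V}\,dw_e^2.
\]
Since $f^*dw_{\sigma(e)}=dw_e$, we have $\ML_c(f^*\mathcal{V})=\ML_c(\mathcal{V})$.

For one cycle, the next lemma is an infinitesimal form of Ma\~n\'e's theorem on the instability of Herman rings \cite{Man85}. The proof uses the contraction principle of Thurston and Epstein (\cite{DH93}, \cite{Eps99}).

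\begin{lem}\label{lem:independent}
The $m$ linear forms $\dot f\mapsto\ML_c(\dot f/f')$ are linearly independent.
\end{lem}

\begin{proof}
Suppose that $\ML=\sum\beta_c\ML_c$ vanishes on all $\dot f/f'$. In particular, it vanishes on the holomorphic vector fields of $\EC$. Choose a coordinate in which the curves avoid $\infty$, and put
\[
\phi(z)=\ML\Big(\frac1{\zeta-z}\,\frac{\partial}{\partial\zeta}\Big).
\]
This Cauchy integral is bounded and holomorphic off the curves. It is $O(z^{-4})$ at $\infty$, because $\ML$ annihilates the quadratic polynomial vector fields. So $\phi\,dz^2$ is an integrable quadratic differential. For $e\in c$, its jump across $\gamma_e$ is $\pm2\pi\ii\beta_c\,dw_e^2$. By the Cauchy--Pompeiu formula, $\ML(\mathcal{V})=\frac1\pi\int\phi\,\overline\partial\mathcal{V}$ for every smooth vector field $\mathcal{V}$ on $\EC$.

Let $\mu$ be a smooth Beltrami differential supported away from the critical values. Choose smooth vector fields with $\overline\partial\mathcal{V}=\mu$ and $\overline\partial\mathcal{W}=f^*\mu$. Then $\dot f=\mathcal{V}\circ f-f'\mathcal{W}$ is holomorphic, and therefore
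\[
0=\ML(f^*\mathcal{V})-\ML(\mathcal{W})=\ML(\mathcal{V})-\ML(\mathcal{W})=\frac1\pi\int\phi\,(\mu-f^*\mu).
\]
Hence $f_*(\phi\,dz^2)=\phi\,dz^2$. The push-forward of the finite measure $|\phi|\,dx\,dy$ then dominates this measure and has the same mass. So the measure is $f$-invariant.

Since $d\geq2$, some component $A'$ of the preimage of a ring is not itself one of the rings $A_e$. By invariance, $A'$ and all its iterated preimages have measure zero. Every component of $\EC\setminus\bigcup\gamma_e$ contains a boundary point of a ring, which lies in the Julia set. So it meets one of these open preimages. It follows that $\phi\equiv0$, and all $\beta_c$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:move}]
By Lemma \ref{lem:independent}, there is a holomorphic family $f_y\in\Rat_d$, defined for $y$ near $0\in\C^m$, such that $f_0=f$ and the vectors $\partial f_y/\partial y_c$ at $0$ are dual to these linear forms. Fix one ring in each cycle $c$. In its coordinate, the return map of $f_y$ has the form $w+\theta_c+U_{c,y}(w)$ on $\{|\im w|<2\}$. Each step of the unperturbed map is a translation, so the first variations of the steps add up. Thus
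\[
|U_{c,y}|_\infty=O(|y|)\quad\text{and}\quad\int_0^1U_{c,y}=y_c+O(|y|^2).
\]

Let $K$ be a large constant, to be fixed, and let $\delta>0$ be small. Let $\Theta_c$ be the set of $\theta'\in[\theta_c-\delta,\theta_c+\delta]$ which satisfy \eqref{equ:dioph} with $\alpha=K\delta$ and $\Omega(q)=q^3$. We claim that $\Theta_c$ has measure at least $\delta$ if $\delta$ is small enough. Indeed, the points which fail for a given $q$ lie within $K\delta/q^4$ of a rational with denominator $q$, and so they have measure at most $10K\delta/q^3$. Choose $q_0$ such that the sum of these bounds over $q>q_0$ is at most $\delta$. Since $\theta_c$ is irrational, no point fails for $q\leq q_0$ once $\delta$ is small. This proves the claim.

Let $(\theta_c')\in\prod\Theta_c$ be separated, which excludes only a null set. For $|y|\leq2\delta$, put $U=\theta_c-\theta_c'+U_{c,y}$. Then $|U|_\infty\leq C'\delta$, with $C'$ independent of $K$ and $\delta$. For $K\geq C'/\eta$, Lemma \ref{lem:KAM} applies to $\theta_c'$ and $U$. It gives a counter-term $\ell_c(y)$, continuous in $y$, with
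\[
|y_c+\ell_c(y)|\leq|\theta_c-\theta_c'|+\frac{CC'^2\delta}{K}+O(\delta^2).
\]
Fix $K$ large and then $\delta$ small, so that the right-hand side is at most $2\delta$. By Brouwer's theorem, there is $y$ with $\ell_c(y)=0$ for all $c$. Then $f_y$ rotates curves $\gamma_e'\subset\{|\im w_e|<1\}$, isotopic in $A_e$ to $\gamma_e$, with rotation numbers $(\theta_c')$.

It remains to check that no cycle is filled. The disks $\Int(\gamma_e)$ meet the Julia set of $f$. So each cycle contains an $e$ with $f(\Int(\gamma_e))\not\subset\Int(\gamma_{\sigma(e)})$. For this $e$, some point $z\in\Int(\gamma_e)\setminus A_e$ is mapped into $\Ext(\gamma_{\sigma(e)})\setminus A_{\sigma(e)}$. For small $\delta$ we still have $z\in\Int(\gamma'_e)$ and $f_y(z)\in\Ext(\gamma'_{\sigma(e)})$. The same argument applies to the exteriors. By Lemma \ref{lem:genuine}, $f_y$ realizes $\MC$. This completes the proof of Proposition \ref{prop:move}, and hence of Theorem \ref{thm:A}.
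\end{proof}

\end{document}
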